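\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\let\eps=\varepsilon
\def\XX{\boldsymbol{X}}
\def\barXX{\overline{\boldsymbol{X}}}
\def\YY{\boldsymbol{Y}}
\def\Zero{\boldsymbol{0}}
\def\dvec{\boldsymbol{d}}
\def\zvec{\boldsymbol{z}}
\def\thetavec{\boldsymbol{\theta}}
\def\R{\mathcal{R}}
\def\OO{\widetilde{O}}
\def\Ex{\operatorname{\mathbb{E}}}
\def\Prob{\operatorname{Prob}}
\def\Re{\operatorname{Re}}
\def\abs#1{\lvert#1\rvert}

\begin{document}

\title{A short proof of McKay's formula for dense graphs\\
with specified degrees and forbidden edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix degrees $d_1,\ldots,d_n$ and a graph $\XX$ of forbidden edges.
McKay (2011) found the asymptotic number of graphs that have these
degrees and avoid $\XX$, when the degrees are close to one another and
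the density is not too near 0 or~1. We give a short, self-contained
proof of his theorem, under a weaker condition on the density.

We factor the integrand of Cauchy's formula so that the binomial part of
the answer cancels exactly, and turn what is left into an expectation over
independent random variables. There are no saddle-point equations to
solve and no quadratic form to diagonalize.
\end{abstract}

\section{Introduction}\label{s:intro}

Consider non-negative integers $\dvec=(d_1,\ldots,d_n)$ whose sum is even,
and a simple graph $\XX$ on $\{1,\ldots,n\}$ with degrees
$x_1,\ldots,x_n$. We write $G(\dvec,\XX)$ for the number of simple graphs
on the same vertices that have degree sequence $\dvec$ and use no edge
of~$\XX$. The complement of $\XX$ is $\barXX$, and the empty graph is
$\Zero$. A sum or product over $jk\in\XX$ or $jk\in\barXX$ has one term
for each edge of that graph.

The following parameters are those of~\cite{McKay}.
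\begin{align*}
 E&=\tfrac12\sum_{j}d_j, & d&=\frac{2E}{n}, &
 \lambda&=\frac{d}{n-1}, & A&=\tfrac12\lambda(1-\lambda),\\
 X&=\tfrac12\sum_{j}x_j, & \delta_j&=d_j-d+\lambda x_j, &
 R&=\sum_{j}(d_j-d)^2, & D&=\sum_{jk\in\XX}\delta_j\delta_k .
\end{align*}
Keep each edge of $\barXX$ independently with probability $\lambda$.
If the $n$ resulting degrees were independent, then $G(\dvec,\XX)$
would equal
\begin{equation}\label{naive}
 \widehat G(\dvec,\XX)=\lambda^{E}(1-\lambda)^{\binom n2-X-E}
   \prod_{j=1}^n\binom{n-1-x_j}{d_j}.
\end{equation}
Since $E=\lambda\binom n2$, this is the quantity $\widehat G$
of~\cite{McKay}. The main theorem of that paper measures the effect of
the dependence.

\begin{thm}[McKay \cite{McKay}]\label{old}
For any constants $a,b>0$ with $a+b<\frac12$ there is $\eps>0$ with the
following property. If
\begin{equation}\label{hyp}
 \max_j\,\abs{d_j-d}=O(n^{1/2+\eps}),\qquad
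 \max_j x_j=O(n^{1/2+\eps}),\qquad X=O(n^{1+2\eps}),
\end{equation}
and $\min\{d,n-d-1\}\ge n/(3a\log n)$ for large $n$, then
\begin{equation}\label{formula}
 G(\dvec,\XX)=\sqrt2\,\widehat G(\dvec,\XX)
 \exp\biggl(\frac14-\frac{R^2}{16A^2n^4}
   +\frac{\lambda X^2}{(1-\lambda)n^2}-\frac{D}{2An^2}+O(n^{-b})\biggr).
\end{equation}
\end{thm}

The case $\XX=\Zero$ goes back to McKay and Wormald~\cite{MW}, and the
proof in~\cite{McKay} follows their plan. It solves $n$ nonlinear
equations for the saddle point approximately, compares the value at that
point with $\widehat G$, diagonalizes a quadratic form in two stages, and
applies a theorem on perturbed Gaussian integrals. For the proof of that
theorem, and for the bound on the rest of the contour, it refers to the
methods of earlier papers.

Later work has mainly sought greater generality.
Barvinok and Hartigan~\cite{BH} allowed widely varying degrees when
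$\XX=\Zero$. Isaev and McKay~\cite{IM18} made the Gaussian step systematic
by means of complex martingales, and admitted forbidden graphs of maximum
degree $O(n^{1/6})$. Liebenau and Wormald~\cite{LW} reached the
intermediate densities for $\XX=\Zero$ by analysing recurrences.
More recently, Isaev and McKay~\cite{IM25} counted the factors of a very
general dense graph to arbitrary precision. Their range is far wider than
ours. Their answer involves an approximate saddle point, a determinant and
Gaussian cumulants, and the proof rests on a tail bound for cumulant
series~\cite{Isaev}.

Our aim is a direct proof of~\eqref{formula}. Apart from basic analysis,
it needs only Stirling's formula and McDiarmid's inequality. It gives the
following statement, which contains Theorem~\ref{old} because the density
condition there implies $\lambda(1-\lambda)\ge 1/(6a\log n)$.

\begin{thm}\label{main}
For any constant $b$ with $0<b<\frac12$ there is $\eps>0$ such that
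\eqref{formula} holds whenever \eqref{hyp} holds and
$\lambda(1-\lambda)\ge n^{-\eps}$ for large~$n$.
\end{thm}

\begin{proof}
We assemble the results of Section~\ref{s:proof}.
Lemma~\ref{factor} expresses $G(\dvec,\XX)/\widehat G(\dvec,\XX)$ exactly
as the integral of a function $F$ over $[-\pi,\pi]^n$. This function is a
product of one-variable weights, each of integral~1, and a factor
$\prod_{jk\in\barXX}(1+\xi_j\xi_k)$ in which $\xi_j$ depends only on the
$j$th variable. Lemma~\ref{inside} shows that the integral over a small
cube $\R$ is $2^{-1/2}e^{\Psi}\bigl(1+O(n^{-1/2+c\eps})\bigr)$, where $c$ is
an absolute constant and $\Psi$ is defined in~\eqref{Psi}.
Lemma~\ref{outside} shows that the whole integral is twice this, apart
from an additive error $O(\exp(-n^{8\eps}))$. That error is negligible,
since $\Psi=O(n^{6\eps})$. The value of $\Psi$ in~\eqref{Psivalue} now
gives~\eqref{formula}, once $\eps$ is small enough in terms of~$b$.
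\end{proof}

Several ingredients have appeared before. Fourier inversion, with the
integral concentrated at two points, is the framework of~\cite{MW}.
The identity~\eqref{edge} is a gauge transformation of the kind used in
the loop calculus of Chertkov and Chernyak~\cite{CC}; Borb\'enyi and
Csikv\'ari~\cite{BC} applied such transformations to degree-constrained
subgraphs. The Gaussian identity~\eqref{HS} is the Hubbard--Stratonovich
transformation, which Kawamoto~\cite{Kawamoto} and Evnin and
Horinouchi~\cite{EH} applied to the original generating function for
graphs of small degree. Replacing a complex measure by a probability
measure with the same analytic moments, as in Lemma~\ref{positive}, is an
idea from physics; see Salcedo~\cite{Salcedo}. Lemma~\ref{expmean} is a
weak form of the first-order estimate in~\cite{IM18}. What we contribute is
the way these devices are combined. All of them are proved here in the
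form we need.

\medskip
As in~\cite{McKay}, $\OO(f(n))$ stands for $O(f(n)n^{c\eps})$, where $c$ is
an absolute constant that may change from one occurrence to the next.
There are finitely many occurrences, and we take $\eps$ small enough for
all of them. We always assume that $n$ is large, and all estimates are
uniform in the vertex indices.

\section{Subgraph probabilities}\label{s:subgraphs}

Before giving the details, we record the consequence for random graphs.
Write $(u)_\ell=u(u-1)\cdots(u-\ell+1)$ and
$L=\sum_{jk\in\XX}(\delta_j-x_j)(\delta_k-x_k)$.

\begin{cor}\label{probs}
Under the hypotheses of Theorem~\ref{main}, a uniformly random graph with
degree sequence $\dvec$ avoids every edge of $\XX$ with probability
\[
 (1-\lambda)^{-X}\prod_{j=1}^n\frac{(n-1-d_j)_{x_j}}{(n-1)_{x_j}}\;
 \exp\biggl(\frac{\lambda X^2}{(1-\lambda)n^2}-\frac{D}{2An^2}
    +O(n^{-b})\biggr),
\]
and contains every edge of $\XX$ with probability
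\[
 \lambda^{-X}\prod_{j=1}^n\frac{(d_j)_{x_j}}{(n-1)_{x_j}}\;
 \exp\biggl(\frac{(1-\lambda)X^2}{\lambda n^2}-\frac{L}{2An^2}
    +O(n^{-b})\biggr).
\]
\end{cor}

\begin{proof}
The first probability is $G(\dvec,\XX)/G(\dvec,\Zero)$. For the second,
complement the random graph. This replaces $d_j,\lambda,\delta_j$ by
$n-1-d_j,\,1-\lambda,\,x_j-\delta_j$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Put $\sigma=\sqrt{\lambda(1-\lambda)}=\sqrt{2A}$, so that
$n^{-\eps/2}\le\sigma\le\frac12$. For each vertex $j$, let
\[
 N_j=n-1-x_j,\qquad p_j=\frac{d_j}{N_j},\qquad
 t_j=\frac{p_j-\lambda}{\sigma},\qquad s_j=\frac{p_j(1-p_j)}{\sigma}.
\]
Then
\[
 t_j=\frac{\delta_j}{\sigma N_j}
   =\frac{\delta_j}{\sigma n}+\OO\bigl((x_j+1)n^{-3/2}\bigr)
   =O(n^{-1/2+3\eps/2}).
\]
By~\eqref{hyp} we have $\sum_j(x_j+1)=\OO(n)$ and
$\sum_j\delta_j^2=R+\OO(n^{3/2})$. Also $\sum_j\delta_j=2\lambda X$. Hence
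\begin{align*}
 T_1&:=\sum_j t_j=\frac{2\lambda X}{\sigma n}+\OO(n^{-1/2}),\\
 T_2&:=\sum_j t_j^2=\frac{R}{\sigma^2n^2}+\OO(n^{-1/2}),\\
 T_X&:=\sum_{jk\in\XX}t_jt_k=\frac{D}{\sigma^2n^2}+\OO(n^{-1/2}),
\end{align*}
and
\begin{equation}\label{sizes}
 T_1,T_2=O(n^{3\eps}),\qquad \sum_{jk\in\XX}\abs{t_jt_k}=O(n^{5\eps}).
\end{equation}
The quantity
\begin{equation}\label{Psi}
 \Psi=\tfrac14-\tfrac14T_2^2+\tfrac14T_1^2-T_X
\end{equation}
is therefore $O(n^{6\eps})$, and
\begin{equation}\label{Psivalue}
 \Psi=\frac14-\frac{R^2}{16A^2n^4}+\frac{\lambda X^2}{(1-\lambda)n^2}
   -\frac{D}{2An^2}+\OO(n^{-1/2}).
\end{equation}
From $s_j=\sigma+(1-2\lambda)t_j-\sigma t_j^2$ we also obtain
\begin{equation}\label{Sdef}
 s_j=\sigma\bigl(1+\OO(n^{-1/2})\bigr),\qquad
 S:=\sum_j s_j=\sigma n+O(n^{3\eps}).
\end{equation}
In particular $0<s_j<1$ and $0<p_j<1$.

\subsection{Factoring the integrand}\label{s:factor}

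Let $B_j=\binom{N_j}{d_j}p_j^{d_j}(1-p_j)^{N_j-d_j}$. Define the following
functions of an angle $\theta_j$:
\[
 \phi_j=1-p_j+p_je^{i\theta_j},\qquad
 w_j=\frac{\phi_j^{N_j}e^{-id_j\theta_j}}{2\pi B_j},\qquad
 q_j=\frac{p_je^{i\theta_j}}{\phi_j},\qquad
 \xi_j=\frac{q_j-\lambda}{\sigma}.
\]
(If $p_j=\frac12$ then $q_j$ is undefined at $\theta_j=\pm\pi$, which
affects no integral.) Define also
\[
 \psi_{jk}=\frac{p_jp_k}{\lambda}\,e^{i(\theta_j+\theta_k)}
     +\frac{(1-p_j)(1-p_k)}{1-\lambda}.
\]
Substituting $q_j=\lambda+\sigma\xi_j$, we find that the terms linear in
$\xi_j,\xi_k$ cancel in
\begin{equation}\label{edge}
 \frac{\psi_{jk}}{\phi_j\phi_k}
 =\frac{q_jq_k}{\lambda}+\frac{(1-q_j)(1-q_k)}{1-\lambda}
 =1+\xi_j\xi_k .
\end{equation}

\begin{lemma}\label{factor}
We have $G(\dvec,\XX)/\widehat G(\dvec,\XX)
=\int_{[-\pi,\pi]^n}F(\thetavec)\,d\thetavec$, where
\begin{equation}\label{Fdef}
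 F(\thetavec)
 =\prod_{j=1}^n\frac{e^{-id_j\theta_j}}{2\pi B_j}\prod_{jk\in\barXX}\psi_{jk}
 =\prod_{j=1}^n w_j\prod_{jk\in\barXX}(1+\xi_j\xi_k).
\end{equation}
\end{lemma}

\begin{proof}
The two expressions agree by~\eqref{edge}, since $j$ has degree $N_j$
in~$\barXX$. The terms in the expansion of $\prod\psi_{jk}$ correspond to
the spanning subgraphs of $\barXX$, and integration removes all those whose
degree sequence is not~$\dvec$. Each remaining subgraph contributes
\[
 \lambda^{-E}(1-\lambda)^{-\binom n2+X+E}
 \prod_{j=1}^n\frac{p_j^{d_j}(1-p_j)^{N_j-d_j}}{B_j}
 =\frac1{\widehat G(\dvec,\XX)}. \qedhere
\]
\end{proof}

\subsection{Estimating the one-dimensional integrals}\label{s:onedim}

Let $V_j=N_jp_j(1-p_j)=\sigma N_js_j$, so that $V_j\sim\sigma^2n\ge n^{1-\eps}$.
Stirling's formula and the one-dimensional Laplace estimate give
\begin{equation}\label{stirling}
 \frac1{2\pi B_j}=\sqrt{\frac{V_j}{2\pi}}\,\bigl(1+O(V_j^{-1})\bigr),\qquad
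 \int_{-\pi}^{\pi}e^{-\gamma(1-\cos\theta)}\,d\theta
   =\sqrt{\frac{2\pi}{\gamma}}\,\bigl(1+O(\gamma^{-1})\bigr),
\end{equation}
the latter as $\gamma\to\infty$. We will also use
$1-\cos\theta\ge\theta^2/5$ for $\abs\theta\le\pi$. Set
\[
 \eta=n^{-1/2+5\eps},\qquad \R=[-\eta,\eta]^n,\qquad
 \zeta_j=\xi_j-t_j=\frac{q_j-p_j}{\sigma}
   =\frac{s_j(e^{i\theta_j}-1)}{\phi_j}.
\]
For $\abs{\theta_j}\le\eta$ we have
\begin{equation}\label{zeta}
 \zeta_j=is_j\theta_j+O(\eta^2),\qquad\text{and so}\qquad
 \zeta_j,\,\xi_j=\OO(n^{-1/2}).
\end{equation}

\begin{lemma}\label{moments}
We have $\int_{-\pi}^\pi\abs{w_j}\,d\theta_j\le1+\OO(n^{-1})$, and
\[
 \int_{-\eta}^{\eta}\zeta_j^\ell\,w_j\,d\theta_j=
 \begin{cases}
  1+O(n^{-2}) & \text{if }\ell=0,\\
  O(n^{-2}) & \text{if }\ell=1,\\
  -n^{-1}+\OO(n^{-3/2}) & \text{if }\ell=2.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Since $\abs{\phi_j}^2=1-2p_j(1-p_j)(1-\cos\theta_j)$, we have
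$\abs{\phi_j}^{N_j}\le e^{-V_j(1-\cos\theta_j)}$. The first claim now
follows from~\eqref{stirling}.

For $\ell\le2$, the binomial theorem gives
\[
 \int_{-\pi}^{\pi}q_j^\ell\,w_j\,d\theta_j
 =\binom{N_j-\ell}{d_j-\ell}\Big/\binom{N_j}{d_j}
 =\frac{(d_j)_\ell}{(N_j)_\ell}.
\]
So the integrals of $w_j$, $\zeta_jw_j$ and $\zeta_j^2w_j$ over
$[-\pi,\pi]$ are exactly $1$, $0$ and
\[
 -\frac{p_j(1-p_j)}{\sigma^2(N_j-1)}=-\frac1n+\OO(n^{-3/2}).
\]
For $\eta\le\abs{\theta_j}\le\pi$, each of the three integrands is
$O(\sqrt n)\,\abs{\phi_j}^{N_j-2}=O(\sqrt n)\,e^{-V_j\eta^2/10}=O(n^{-2})$.
\end{proof}

\subsection{Estimating the integral over the cube}\label{s:inside}

\begin{lemma}\label{inside}
$\displaystyle\int_\R F(\thetavec)\,d\thetavec
 =2^{-1/2}e^{\Psi}\bigl(1+\OO(n^{-1/2})\bigr)$.
\end{lemma}

\begin{proof}
The function
\[
 W(\zvec)=\sum_{jk\in\barXX}\log(1+z_jz_k)
     -\frac12\Bigl(\sum_j z_j\Bigr)^2
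\]
is analytic for $\max_j\abs{z_j}<1$. If $\max_j\abs{z_j}=\OO(n^{-1/2})$,
then the expansion $\log(1+u)=u-\frac12u^2+O(\abs u^3)$ gives
\begin{equation}\label{W}
 W(\zvec)=-\frac12\sum_j z_j^2-\frac14\Bigl(\sum_j z_j^2\Bigr)^2
    -\sum_{jk\in\XX}z_jz_k+\OO(n^{-1}),
\end{equation}
and in particular $W(\zvec)=\OO(1)$. Apply the identity
\begin{equation}\label{HS}
 e^{u^2/2}=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}e^{gu-g^2/2}\,dg
 \qquad(u\in\mathbb C)
\end{equation}
with $u=\sum_j\xi_j$. By~\eqref{Fdef} and Fubini's theorem,
\begin{equation}\label{mix}
 \int_\R F\,d\thetavec
  =\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}e^{-g^2/2}I(g)\,dg,
 \quad\text{where}\quad
 I(g)=\int_\R e^{W(\xi_1,\ldots,\xi_n)}\prod_{j=1}^n e^{g\xi_j}w_j\,d\thetavec .
\end{equation}

We first dispose of large $g$. On $\R$ we have $W=\OO(1)$, and
$\Re\sum_j\xi_j=T_1+O(n\eta^2)=\OO(1)$ by~\eqref{zeta}. Also
$\prod_j\int\abs{w_j}\le e^{\OO(1)}$ by Lemma~\ref{moments}. So there is
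an absolute constant $c\ge8$ such that
$\abs{I(g)}\le\exp\bigl((1+\abs g)n^{c\eps}\bigr)$ for all real~$g$.
Put $g_0=8n^{c\eps}$. For $\abs g>g_0$ we have $\abs{I(g)}\le e^{g^2/4}$,
so this range contributes $O(\exp(-n^{8\eps}))$ to~\eqref{mix}.

Now fix $g$ with $\abs g\le g_0$. The estimates that follow are uniform
in~$g$. Let
$M_{j,\ell}=\int_{-\eta}^{\eta}\zeta_j^\ell e^{g\zeta_j}w_j\,d\theta_j$.
Since $g\zeta_j=\OO(n^{-1/2})$, we can expand the exponential and apply
Lemma~\ref{moments} to get
\begin{equation}\label{M}
 M_{j,0}=1-\frac{g^2}{2n}+\OO(n^{-3/2}),\quad
 M_{j,1}=\OO(n^{-1}),\quad
 M_{j,2}=-\frac1n+\OO(n^{-3/2}).
\end{equation}
Let $\mu_j$ be the image, under the map $\theta_j\mapsto\xi_j$, of the
complex measure $M_{j,0}^{-1}e^{g\zeta_j}w_j\,d\theta_j$ on $[-\eta,\eta]$.
It has total mass~1 and total variation $1+o(1)$, and it is supported in a
disc about~0 of radius $\OO(n^{-1/2})$. Lemma~\ref{positive} in the
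Appendix therefore supplies independent random variables
$\YY=(Y_1,\ldots,Y_n)$ with $\abs{Y_j}=\OO(n^{-1/2})$ that reproduce the
integrals of analytic functions against $\mu_1\times\cdots\times\mu_n$.
Recalling that $\xi_j=t_j+\zeta_j$, we obtain from~\eqref{M} that
\begin{gather}
 I(g)=e^{gT_1}\Bigl(\prod_j M_{j,0}\Bigr)\Ex e^{W(\YY)}
   =e^{gT_1-g^2/2+\OO(n^{-1/2})}\,\Ex e^{W(\YY)},\label{Ig}\\
 \Ex Y_j=t_j+\OO(n^{-1}),\qquad
 \Ex Y_j^2=t_j^2-\frac1n+\OO(n^{-3/2}).\label{Ymom}
\end{gather}

By independence,
$\Ex\bigl(\sum_jY_j^2\bigr)^2=\bigl(\sum_j\Ex Y_j^2\bigr)^2+\OO(n^{-1})$
and $\Ex Y_jY_k=\Ex Y_j\,\Ex Y_k$ for $j\ne k$. So \eqref{W}
and~\eqref{Ymom} give
\begin{align*}
 \Ex W(\YY)&=-\tfrac12(T_2-1)-\tfrac14(T_2-1)^2-T_X+\OO(n^{-1/2})\\
  &=\tfrac14-\tfrac14T_2^2-T_X+\OO(n^{-1/2}).
\end{align*}
By~\eqref{W} again, changing $Y_j$ alone changes $W(\YY)$ by at most
$c_j=\OO\bigl((x_j+1)/n\bigr)$, and
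\[
 \sum_j c_j^2=\OO(n^{-2})\,\max_j\,(x_j+1)\sum_j(x_j+1)=\OO(n^{-1/2}).
\]
Hence $\Ex e^{W(\YY)}=e^{\Ex W(\YY)}\bigl(1+\OO(n^{-1/2})\bigr)$ by
Lemma~\ref{expmean}. With \eqref{Psi} and~\eqref{Ig}, this shows that
\[
 e^{-g^2/2}I(g)=e^{\Psi-(g-T_1/2)^2}\bigl(1+\OO(n^{-1/2})\bigr).
\]
Since $\abs{T_1}\le g_0$, the integral of $e^{-(g-T_1/2)^2}$ over
$\abs g\le g_0$ is $\sqrt\pi+O(n^{-1})$. The lemma now follows
from~\eqref{mix}, the contribution of $\abs g>g_0$ being negligible because
$\Psi=O(n^{6\eps})$.
\end{proof}

\subsection{Bounding the integral outside the cube}\label{s:outside}

\begin{lemma}\label{outside}
$\displaystyle\int_{[-\pi,\pi]^n}F(\thetavec)\,d\thetavec
 =2\int_\R F(\thetavec)\,d\thetavec+O\bigl(\exp(-n^{8\eps})\bigr)$.
\end{lemma}

\begin{proof}
Let $Q=\sum_js_j(1-\cos\theta_j)$. Adding $\pi$ to every $\theta_j$
replaces $Q$ by $2S-Q$. It preserves the first expression for $F$
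in~\eqref{Fdef}, because $\sum_jd_j$ is even. So the whole integral is
twice the integral over the region $Q<S$. This region contains $\R$, and we
will bound the integral of $\abs F$ over the rest of it.

The two coefficients of $\psi_{jk}$ have product $s_js_k$. Their sum is
$1+t_jt_k$, by~\eqref{edge} at $\thetavec=\Zero$. Thus
$\abs{\psi_{jk}}^2=(1+t_jt_k)^2-2s_js_k\bigl(1-\cos(\theta_j+\theta_k)\bigr)$,
and $1+u\le e^u$ gives
\[
 \abs{\psi_{jk}}\le\exp\Bigl(t_jt_k+\tfrac12t_j^2t_k^2
      -s_js_k\bigl(1-\cos(\theta_j+\theta_k)\bigr)\Bigr).
\]
The first two terms, summed over $jk\in\barXX$, come to at most
$\frac12T_1^2+\frac14T_2^2-T_X=O(n^{6\eps})$, by~\eqref{sizes}.
For the third term, a sum over all ordered pairs gives
\[
 \sum_{j,k=1}^n s_js_k\bigl(1-\cos(\theta_j+\theta_k)\bigr)
 =S^2-(S-Q)^2+\Bigl(\sum_js_j\sin\theta_j\Bigr)^2\ge(2S-Q)Q .
\]
Since $s_k<1$ and $1-\cos(u+v)\le2(1-\cos u)+2(1-\cos v)$, the ordered
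pairs with $j=k$ or $jk\in\XX$ contribute at most
$4\sum_j(x_j+1)s_j(1-\cos\theta_j)$ to this sum. Removing them, halving,
and using~\eqref{stirling}, we conclude that
\begin{equation}\label{Fbound}
 \abs{F(\thetavec)}\le e^{O(n^{6\eps})}\prod_{j=1}^n\sqrt{\frac{V_j}{2\pi}}\,
  \exp\Bigl(-\bigl(S-\tfrac12Q-2x_j-2\bigr)s_j(1-\cos\theta_j)\Bigr).
\end{equation}

If $n^\eps<Q<S$, then $S-\frac12Q-2x_j-2\ge\frac13S$, so
\[
 \abs F\le\exp\bigl(O(n\log n)-\tfrac13SQ\bigr)
  \le\exp\bigl(-\tfrac14n^{1+\eps/2}\bigr).
\]
This part of the region has volume at most $(2\pi)^n$, so it contributes
$O(e^{-n})$.

If $Q\le n^\eps$, we may replace $Q$ by $n^\eps$ in~\eqref{Fbound}, which
makes the bound a product of functions of one variable. By~\eqref{Sdef},
the coefficient of $-(1-\cos\theta_j)$ becomes
\[
 \gamma_j=\bigl(S-\tfrac12n^\eps-2x_j-2\bigr)s_j
  =V_j\biggl(1+O\Bigl(\frac{x_j+n^{3\eps}}{\sigma n}\Bigr)\biggr).
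\]
Thus $\gamma_j\sim V_j$ and $\sum_j\abs{\log(\gamma_j/V_j)}=O(n^{4\eps})$.
Outside $\R$, some $k$ has $\abs{\theta_k}>\eta$, and then
$\gamma_k(1-\cos\theta_k)\ge\gamma_k\eta^2/5\ge n^{9\eps}/6$.
Integrate the other variables using~\eqref{stirling}, and sum over~$k$.
The contribution is at most
\[
 e^{O(n^{6\eps})}\sum_{k=1}^n\sqrt{2\pi V_k}\;e^{-n^{9\eps}/6}
  \prod_{j\ne k}\sqrt{\frac{V_j}{\gamma_j}}\,\bigl(1+O(\gamma_j^{-1})\bigr)
 =O\bigl(\exp(-n^{8\eps})\bigr). \qedhere
\]
\end{proof}

\section*{Appendix: Integrals against complex measures}

The two lemmas here make no reference to graphs. The first allows us to
postpone taking absolute values until the weights are true probabilities.
In~\cite{McKay} the error term is multiplied by
$\exp\bigl((1-2\lambda)^2/(6A)\bigr)$, which is the reason for the condition
$a+b<\frac12$ in Theorem~\ref{old}. No such factor arises here.

\begin{lemma}\label{positive}
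Let $r>0$, and let $\mu_1,\ldots,\mu_n$ be complex measures on the disc
$\abs z\le r$, each with total mass $1$ and total variation at most~$2$.
Then there are independent complex random variables $Y_1,\ldots,Y_n$ with
$\abs{Y_j}=5r$ such that
\[
 \int f\,d\mu_1\cdots d\mu_n=\Ex f(Y_1,\ldots,Y_n)
\]
for every $f$ that is analytic in a neighbourhood of the polydisc
$\max_j\abs{z_j}\le5r$.
\end{lemma}

\begin{proof}
Let $m_{j,\ell}=\int z^\ell\,d\mu_j$, so that $\abs{m_{j,\ell}}\le2r^\ell$.
Take $Y_j=5re^{i\varphi_j}$, where the angles $\varphi_j\in[-\pi,\pi]$ are
independent and $\varphi_j$ has density
\[
 \frac1{2\pi}\Bigl(1+2\Re\sum_{\ell\ge1}m_{j,\ell}\,(5r)^{-\ell}
    e^{-i\ell\varphi}\Bigr).
\]
This function has integral~1, and it is non-negative because
$4\sum_{\ell\ge1}5^{-\ell}=1$. Integrating term by term gives
$\Ex Y_j^\ell=m_{j,\ell}$ for all $\ell\ge0$. The claim therefore holds for
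monomials. It holds for $f$ because the Taylor series of $f$ converges
uniformly on the polydisc.
\end{proof}

\begin{lemma}\label{expmean}
Let $Z$ be a complex-valued function of $n$ independent random variables,
and suppose that changing the $j$th variable changes $Z$ by at most $c_j$
in absolute value. If $\sum_jc_j^2\le v$, where $0<v\le1$, then
$\abs{\Ex e^{Z-\Ex Z}-1}\le7v$.
\end{lemma}

\begin{proof}
McDiarmid's inequality~\cite{McDiarmid} states that a real-valued $Z$ with
these bounds satisfies $\Prob(\abs{Z-\Ex Z}\ge u)\le2e^{-2u^2/v}$ for
$u\ge0$. Applied to the real and imaginary parts of $U=Z-\Ex Z$, it gives
$\Prob(\abs U\ge u)\le4e^{-u^2/v}$. We have $\Ex U=0$, and
$e^u-1\le ue^u\le ue^{1/2+u^2/(2v)}$ for $u\ge0$. Therefore
\begin{align*}
 \abs{\Ex e^U-1}&\le\Ex\bigl(e^{\abs U}-1-\abs U\bigr)
  =\int_0^\infty(e^u-1)\Prob(\abs U>u)\,du\\
 &\le4e^{1/2}\int_0^\infty ue^{-u^2/(2v)}\,du\le7v. \qedhere
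\end{align*}
\end{proof}

\end{document}
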